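\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ab}[1][g]{\mathcal{A}_{#1}}
\newcommand{\Perf}[1][g]{\mathcal{A}_{#1}^{\operatorname{Perf}}}
\newcommand{\BM}{\bar H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

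\begin{document}

\title[A short proof of stability for $\Perf$]{A short proof of
cohomological stability for the perfect cone compactification of $\ab$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grushevsky, Hulek and Tommasi proved that the rational cohomology and homology
of the perfect cone compactification of $\ab$ in degree $g(g+1)-k$ do not
depend on $g$ for $k<g$. We give a short proof, with the same range. Up to
rational homology, each toroidal stratum is a nilmanifold bundle over a
classifying space. One inequality for a Casimir eigenvalue, combined with
Borel's vanishing theorem, shows that the fiber contributes nothing in the
stable range. No invariant theory and no computations on universal abelian
varieties are needed.
\end{abstract}

\maketitle

\section{Introduction}

Many sequences of moduli spaces have cohomology that eventually becomes
constant in each degree. For the moduli space $\ab$ of complex principally
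polarized abelian varieties of dimension $g$ this goes back to Borel
\cite{borel1,borel2}: in degrees below $g$, the rational cohomology of $\ab$
agrees with the graded ring
$$
R:=\QQ[\lambda_1,\lambda_3,\lambda_5,\dots],\qquad \deg\lambda_j=2j.
$$
The Satake compactification also has stable cohomology, by a theorem of Charney
and Lee \cite{chle} which was later reproved by Chen and Looijenga \cite{chlo}.

For the perfect cone toroidal compactification $\Perf$, Grushevsky, Hulek and
Tommasi \cite[Theorem 1.1]{ght} discovered that stabilization takes place near
the top degree. The aim of this note is to give a simpler proof of their
theorem. Coefficients are rational unless we indicate otherwise.

\begin{thm}[Main theorem; Grushevsky--Hulek--Tommasi]\label{thm:main}
For $k<g$, the vector spaces $H^{g(g+1)-k}(\Perf)$ and $H_{g(g+1)-k}(\Perf)$
depend, up to isomorphism, only on $k$. They vanish if $k$ is odd.
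\end{thm}

The proof also gives the known formula \eqref{eq:answer} for the stable groups,
and shows that the isomorphisms are realized by Gysin maps
(Proposition~\ref{prop:gysin}).

The argument in \cite{ght} has two parts. One computes the stable cohomology of
each toroidal stratum, and then glues the strata by a parity argument. The same
authors streamlined and generalized the gluing in \cite[\S1]{ght2}, where the
computation for the strata is taken over from \cite{ght}. We keep their gluing
argument, which is short. Our contribution is a different treatment of the
strata, where most of the work lies.

The tools for this are classical. Combining Nomizu's theorem \cite{nomizu} with
Kostant's work on Lie algebra cohomology \cite{kostant} is a standard way to
study the boundary of a locally symmetric space; see for example \cite{harder}.
From Kostant we need only the Casimir identity, and we include its proof. The
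idea of discarding a unipotent radical by Borel's vanishing theorem appears in
\cite[\S2]{chlo}. There it is applied to the general linear factor of the Levi
subgroup, while we apply it to the symplectic factor. For the Heisenberg group,
which is our case of torus rank one, a similar argument with the symplectic
factor appears in \cite[\S4]{mppr}.

\section{Method of proof}

A cone $\sigma$ of rank $r$ defines a stratum $\beta_g(\sigma)$ lying over
$\ab[h]$, where $h=g-r$. In \cite{ght} it is treated as a finite quotient of a
torus bundle over the $r$-th fiber power of the universal abelian variety. The
cohomology of that fiber power is found by symplectic invariant theory
\cite[Theorem 6.1]{ght}. The torus bundle is identified through the
transformation laws of theta functions \cite[Proposition 7.2]{ght}. Its Chern
classes give the differentials in a spectral sequence, which form a Koszul
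complex \cite[Lemma 8.3]{ght}, and the outcome enters a further spectral
sequence \cite[Theorem 8.1]{ght}.

We avoid these steps by postponing the division by the torus $T_\sigma$ spanned
by $\sigma$. Before this division, the fiber over $\ab[h]$ has the homotopy type
of a nilmanifold $N$ that depends only on $r$ and $h$. Dividing by
$\Sp(2h,\ZZ)$ and $T_\sigma$ simultaneously, in the homotopy sense, produces a
bundle with fiber $N$ over
$$
B\Sp(2h,\ZZ)\times BT_\sigma .
$$
In low positive degrees the cohomology of $N$ has no symplectic invariants at
all. So in the stable range the spectral sequence of this bundle has a single
row, and there is no differential to compute.

Section~\ref{sec:review} states Borel's theorem and recalls the construction of
$\Perf$. Apart from these, Nomizu's theorem, and basic topology and Lie theory,
the proof of Theorem~\ref{thm:main} quotes nothing. We treat $N$ in
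Section~\ref{sec:nil} and the strata in Section~\ref{sec:strata}, and we glue in
Section~\ref{sec:glue}.

\section{Review of Borel's theorem and of the toroidal strata}\label{sec:review}

We write $\Gamma_h=\Sp(2h,\ZZ)$ and denote the Siegel upper half space by
$\HH_h$. A superscript on a graded ring denotes a graded piece; pieces of
negative degree are zero.

\begin{thm}[Borel \cite{borel1,borel2}; for the range see
{\cite[Theorem 3.2]{hain}} and \cite{tshishiku}]\label{thm:borel}
Let $p<h$.
\begin{itemize}
\item[(i)] Sending $\lambda_j$ to the $j$-th Chern class of the Hodge bundle
gives an isomorphism $R^p\cong H^p(\ab[h])=H^p(\Gamma_h,\QQ)$.
\item[(ii)] If $V$ is a finite-dimensional algebraic representation of
$\Sp(2h,\CC)$ with no non-zero invariant vector, then $H^p(\Gamma_h,V)=0$.
\end{itemize}
\end{thm}

\subsection{The cones}
Let $\Sym^2(\RR^r)$ be the space of real symmetric $r\times r$ matrices, and
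$\Sym^2(\ZZ^r)$ the lattice of integral ones. A positive definite form $Q$ on
$\RR^r$ determines the cone spanned by the matrices $\xi\,{}^t\xi$, where $\xi$
runs over the vectors of $\ZZ^r\setminus\{0\}$ on which $Q$ is minimal. These
cones and their faces form the perfect cone fan $\Sigma_r$. By Voronoi's
reduction theory (see \cite{namikawa}), it has finitely many
$\GL(r,\ZZ)$-orbits of cones, and its support consists of the positive
semidefinite matrices with rational kernel.

For $r\le g$, the cones of $\Sigma_g$ contained in $\Sym^2(\RR^r)$ are exactly
those of $\Sigma_r$. Indeed, $Q$ and $Q\oplus c\,\mathbf 1_{g-r}$ have the same
minimal vectors for $c\gg0$, so $\Sigma_r\subset\Sigma_g$, and $\Sigma_r$
already covers the relevant part of the support.

The \emph{rank} of a cone is the rank of a matrix in its relative interior,
that is, the dimension of the span of its vectors $\xi$. Linearly independent
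vectors $\xi$ give linearly independent matrices $\xi\,{}^t\xi$, so
\begin{equation}\label{eq:dimrank}
\dim\sigma\ge\rank\sigma .
\end{equation}
Choose a finite set $\calC_r$ of representatives for the $\GL(r,\ZZ)$-orbits of
rank $r$ cones in $\Sigma_r$, and put $\calC=\bigsqcup_{r\ge0}\calC_r$. The set
$\calC_0$ consists of the zero cone. To $\sigma\in\calC_r$ we attach
\begin{itemize}
\item the $\QQ$-vector space $V_\sigma$ spanned by $\sigma\cap\Sym^2(\ZZ^r)$;
\item the compact torus
$T_\sigma=V_{\sigma,\RR}/(V_\sigma\cap\Sym^2(\ZZ^r))$;
\item the stabilizer $G(\sigma)\subset\GL(r,\ZZ)$, which is finite because it
fixes a positive definite matrix, the sum of the primitive generators of
$\sigma$;
\item the graded ring
$S_\sigma=R\otimes(\Sym^\bullet V_\sigma^\vee)^{G(\sigma)}$, with
$V_\sigma^\vee$ in degree $2$.
\end{itemize}
None of these objects depends on $g$.

\subsection{The strata}
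Fix $0\le r\le g$ and put $h=g-r$. The stabilizer in $\Sp(2g)$ of the isotropic
subspace spanned by the first $r$ basis vectors is a parabolic subgroup
$P=U\rtimes L$, with unipotent radical $U$ and Levi factor
$L=\GL(r)\times\Sp(2h)$. The group $P(\RR)$ acts by fractional linear
transformations on
$$
D=\left\{\tau=\begin{pmatrix}\tau_1&\tau_2\\ {}^t\tau_2&\tau_3\end{pmatrix}
\ :\ \tau_1\in\Sym^2(\CC^r),\ \tau_2\in\CC^{r\times h},\ \tau_3\in\HH_h\right\}.
$$
The center of $U(\RR)$ is $\Sym^2(\RR^r)$, and it acts by translating $\tau_1$.
The group $U(\RR)$ fixes $\tau_3$, and its quotient by the center is the group
of translations $\tau_2\mapsto\tau_2+A\tau_3+B$ with $A,B\in\RR^{r\times h}$.
All complex translations of $\tau_1$ commute with $U(\RR)$ and with
$\Sp(2h,\RR)$.

By the construction of toroidal compactifications (\cite[Chapter III]{amrt},
\cite{namikawa}), the compact variety $\Perf$ has a stratification indexed by
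the cones $\sigma\in\calC$ of rank at most $g$. The stratum of
$\sigma\in\calC_r$ is
\begin{equation}\label{eq:stratum}
\beta_g(\sigma)=
\bigl(U(\ZZ)\rtimes(G(\sigma)\times\Gamma_h)\bigr)\,\backslash\,
\bigl(D/V_{\sigma,\CC}\bigr),
\end{equation}
where $V_{\sigma,\CC}$ acts by translating $\tau_1$. It has complex codimension
$\dim\sigma$, and its closure is obtained by adding strata of larger
codimension. Being a complex orbifold, it satisfies rational Poincar\'e
duality. The zero cone gives $\ab$.

\section{Casimir operator and the cohomology of the nilmanifold}\label{sec:nil}

In this section we study the compact nilmanifold $N=U(\ZZ)\backslash U(\RR)$,
on which $L(\ZZ)$ acts by conjugation. Let $\fg,\fp,\fl,\fu$ be the complex Lie
algebras of $\Sp(2g),P,L,U$. Nomizu's theorem \cite{nomizu} states that, for a
compact quotient of a simply connected nilpotent Lie group by a discrete
subgroup, the left-invariant forms compute the de Rham cohomology. Thus we have
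an $L(\ZZ)$-equivariant isomorphism
\begin{equation}\label{eq:nomizu}
H^q(N,\CC)\cong H^q(\fu).
\end{equation}
The Lie algebra cohomology $H^q(\fu)$ is a subquotient of
$\bigwedge^q\fu^\vee$, and so is an algebraic representation of $L(\CC)$.

We use the diagonal Cartan subalgebra of $\fg$ and the usual positive roots
$\epsilon_a-\epsilon_b$ ($a<b$) and $\epsilon_a+\epsilon_b$ ($a\le b$). Their
half sum is $\sum_a(g+1-a)\epsilon_a$. The roots of $\fu$ are
\begin{equation}\label{eq:roots}
\epsilon_a\pm\epsilon_j\quad(a\le r<j),\qquad
\epsilon_a+\epsilon_b\quad(a\le b\le r).
\end{equation}
Let $\Omega$ be the Casimir element in the center of the enveloping algebra
$\calU(\fg)$. Suitably normalized, it acts on any module generated by a highest
weight vector of weight $\mu=\sum\mu_a\epsilon_a$ as the scalar
$$
c(\mu)=\sum_{a=1}^g\mu_a\bigl(\mu_a+2(g+1-a)\bigr).
$$

The next lemma is due to Kostant \cite{kostant}; see also \cite{caos}. We prove
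it by the argument known as Wigner's lemma \cite[Chapter I, \S4]{bowa}.

\begin{lm}\label{lm:casimir}
If an irreducible representation $F$ of $L(\CC)$ with highest weight $\mu$
occurs in $H^\bullet(\fu)$, then $c(\mu)=0$.
\end{lm}

\begin{proof}
We work in the category of $\fg$-modules that are, as $\fl$-modules, sums of
algebraic representations of $L(\CC)$. A module induced from an algebraic
representation of $L(\CC)$ is projective in this category, by complete
reducibility.

Let $\fu$ act trivially on $F$. The standard Chevalley--Eilenberg resolution for
$\fu$, tensored with $F$, is a resolution
$\calU(\fp)\otimes_{\calU(\fl)}(\bigwedge^\bullet\fu\otimes F)$ of the
$\fp$-module $F$. Since $\calU(\fg)$ is free over $\calU(\fp)$, inducing it to
$\fg$ gives a projective resolution
$$
C_\bullet=\calU(\fg)\otimes_{\calU(\fl)}
\bigl({\textstyle\bigwedge^\bullet}\fu\otimes F\bigr)
\ \longrightarrow\ M=\calU(\fg)\otimes_{\calU(\fp)}F .
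$$
The module $M$ is generated by a highest weight vector of weight $\mu$. Hence
$\Omega-c(\mu)$ is zero on $M$, and so is null-homotopic on $C_\bullet$. On the
other hand, $\Omega$ kills the trivial module $\CC$, so it induces zero on the
complex
$$
\Hom_\fg(C_\bullet,\CC)=
\Hom_\fl\bigl(F,{\textstyle\bigwedge^\bullet}\fu^\vee\bigr).
$$
Therefore $c(\mu)$ annihilates the cohomology of this complex, which is
$\Hom_\fl(F,H^\bullet(\fu))\ne0$.
\end{proof}

\begin{prop}\label{prop:noinv}
For $0<q\le 2h$, the space $H^q(\fu)$ has no non-zero $\Sp(2h,\CC)$-invariant
vector.
\end{prop}

\begin{proof}
Otherwise the invariants contain an irreducible representation of $L(\CC)$. Its
highest weight has the form $\mu=-\sum_{a\le r}n_a\epsilon_a$, since
$\Sp(2h,\CC)$ acts trivially. As $\mu$ is a weight of $\bigwedge^q\fu^\vee$, its
negative is a sum of $q$ distinct roots from \eqref{eq:roots}. In particular the
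$n_a$ are not all zero. For $a\le r$, the coefficient of $\epsilon_a$ is $0$ or
$1$ in each of these roots except $2\epsilon_a$. Hence
$$
0\le n_a\le q+1<2h+2\le 2(g+1-a).
$$
It follows that $c(\mu)=\sum_{a\le r}n_a\bigl(n_a-2(g+1-a)\bigr)<0$, which
contradicts Lemma~\ref{lm:casimir}.
\end{proof}

\section{Leray spectral sequence and the cohomology of a stratum}
\label{sec:strata}

We now compute the stable cohomology of all the strata at once. For $n<g-r-1$
the result is contained in \cite[Theorem 8.1]{ght}.

\begin{prop}\label{prop:strata}
For $\sigma\in\calC_r$ with $r\le g$, we have
$H^n(\beta_g(\sigma))\cong S_\sigma^n$ for all $n<h=g-r$.
\end{prop}

\begin{proof}
By the description of the action of $U(\RR)$ in Section~\ref{sec:review}, the
map
$$
U(\RR)\times\Sym^2(\RR^r)\times\HH_h\longrightarrow D,\qquad
(u,y,\tau_3)\longmapsto u\cdot\diag(iy,\tau_3),
$$
is a diffeomorphism. In these coordinates $L(\ZZ)$ acts on each factor
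separately, by conjugation on the first. Translation of $\tau_1$ by $x+iy'$
multiplies $u$ by the central element $x$ and adds $y'$ to $y$. If in
\eqref{eq:stratum} we divide first by $U(\ZZ)$ and by $iV_{\sigma,\RR}$, we
therefore obtain
$$
\beta_g(\sigma)=G(\sigma)\backslash(\Pi\backslash Y),
$$
where
$$
\Pi=\Gamma_h\times T_\sigma,\qquad
Y=N\times\bigl(\Sym^2(\RR^r)/V_{\sigma,\RR}\bigr)\times\HH_h .
$$

The group $\Gamma_h$ acts properly on $\HH_h$, while the compact group
$T_\sigma$ acts trivially on $\HH_h$ and freely on $N$. Hence $\Pi$ acts on the
manifold $Y$ properly and with finite stabilizers. It follows that
$\Pi\backslash Y$ has the same rational cohomology as the homotopy quotient
$E\Pi\times_\Pi Y$.

The homotopy quotient is a bundle over $B\Pi=B\Gamma_h\times BT_\sigma$ with
fiber $Y\simeq N$. As $BT_\sigma$ is simply connected, its Leray spectral
sequence has
$$
E_2^{p,q}=\bigoplus_{a+b=p}H^a\bigl(\Gamma_h,H^q(N)\bigr)\otimes H^b(BT_\sigma).
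$$
By \eqref{eq:nomizu}, Proposition~\ref{prop:noinv} and
Theorem~\ref{thm:borel}(ii), this vanishes whenever $q>0$ and $p+q<h$. So the
pullback map
\begin{equation}\label{eq:edge}
H^\bullet(B\Pi)=H^\bullet(\Gamma_h,\QQ)\otimes\Sym^\bullet V_\sigma^\vee
\longrightarrow H^\bullet(\Pi\backslash Y)
\end{equation}
is an isomorphism in degrees below $h$.

The finite group $G(\sigma)$ acts compatibly on $Y$ and on $\Pi$, and trivially
on the factor $\Gamma_h$. By naturality \eqref{eq:edge} is
$G(\sigma)$-equivariant. Taking invariants and applying
Theorem~\ref{thm:borel}(i) gives the result.
\end{proof}

\section{Gysin exact sequence and stabilization for $\Perf$}\label{sec:glue}

It remains to add up the strata, by the parity argument of \cite{ght,ght2}. Put
$m=g(g+1)$, and write $\BM_\bullet$ for Borel--Moore homology.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_d\subset\Perf$ be the open union of the strata of codimension at most
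$d$. Then $X_0=\ab$, and Poincar\'e duality and Theorem~\ref{thm:borel}(i) give
$\BM_{m-k}(X_0)\cong R^k$ for $k<g$.

For $d\ge1$, the closed subset $W_d=X_d\setminus X_{d-1}$ of $X_d$ is the
topological disjoint union of the strata $\beta_g(\sigma)$ with $\dim\sigma=d$.
For such a cone and any $k\le g$, inequality \eqref{eq:dimrank} gives
$k-2d<g-\rank\sigma$. By Poincar\'e duality and Proposition~\ref{prop:strata},
$$
\BM_{m-k}(\beta_g(\sigma))\cong H^{k-2d}(\beta_g(\sigma))\cong S_\sigma^{k-2d}
\qquad(k\le g).
$$
In particular $\BM_{m-k}(W_d)=0$ for odd $k\le g$. Now consider the exact
sequence
\begin{multline*}
\BM_{m-(k-1)}(X_{d-1})\to\BM_{m-k}(W_d)\to\BM_{m-k}(X_d)\\
\to\BM_{m-k}(X_{d-1})\to\BM_{m-(k+1)}(W_d).
\end{multline*}
Induction on $d$ shows that $\BM_{m-k}(X_d)=0$ for odd $k<g$. For even $k<g$
both outer terms then vanish, the last one because $k+1\le g$. This leaves
\begin{equation}\label{eq:short}
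0\to\BM_{m-k}(W_d)\to\BM_{m-k}(X_d)\to\BM_{m-k}(X_{d-1})\to0 .
\end{equation}
For large $d$ the space $X_d$ is the compact variety $\Perf$, so for all $k<g$
\begin{equation}\label{eq:answer}
H_{g(g+1)-k}(\Perf)\cong\bigoplus_{\sigma\in\calC}S_\sigma^{k-2\dim\sigma}.
\end{equation}
Here we have dropped the condition $\rank\sigma\le g$ from the sum. This is
allowed because a non-zero summand has $\rank\sigma\le\dim\sigma\le k/2$, which
also shows that the sum is finite. The right-hand side of \eqref{eq:answer} does
not involve $g$, and it is zero for odd $k$. This proves the theorem for
homology, and cohomology is the dual vector space.
\end{proof}

\begin{rem}
Inequality \eqref{eq:dimrank} was needed only in the weaker form
$2\dim\sigma>\rank\sigma$ for $\sigma\ne0$. So the proof applies unchanged to
the Borel--Moore homology of the partial compactifications given by the small
admissible collections of fans of \cite{ght2}.
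\end{rem}

Finally we identify the stabilization maps. For a fixed $\tau_0\in\HH_1$, the
map $\tau\mapsto\diag(\tau,\tau_0)$ induces $j:\Perf\to\Perf[g+1]$, which
extends the product with an elliptic curve. In the toroidal chart at a cusp of
rank $r$, it is the identity on the toric variety of $\Sigma_r$ times an
embedding of manifolds in the coordinates $(\tau_2,\tau_3)$. On level covers it
is thus a regular embedding transverse to the strata. This is how the Gysin map
$j^!$ is defined in \cite[\S1]{ght2}.

\begin{prop}[\cite{ght,ght2}]\label{prop:gysin}
For $k<g$, the Gysin map
$$
j^!:H_{(g+1)(g+2)-k}(\Perf[g+1])\to H_{g(g+1)-k}(\Perf)
$$
is an isomorphism.
\end{prop}

\begin{proof}
For odd $k$ both sides vanish, so let $k$ be even. By transversality, the Gysin
maps send the sequences \eqref{eq:short} in genus $g+1$ to those in genus $g$.
On each stratum they are Poincar\'e dual to the pullback $j^*$, up to a non-zero
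rational factor coming from the level covers.

For a cone $\sigma$ of rank $r\le g$, the map $\tau\mapsto\diag(\tau,\tau_0)$
induces a map between the manifolds $Y$ of Section~\ref{sec:strata}. It is
equivariant for $\Gamma_h\subset\Gamma_{h+1}$ and for the identity maps of
$T_\sigma$ and $G(\sigma)$. Since \eqref{eq:edge} is natural and the
$\lambda$-classes restrict to the $\lambda$-classes, $j^*$ is the identity of
$S_\sigma^n$ for $n<g-r$. Cones of rank $g+1$ do not contribute when $k<g$. So
$j^!$ is an isomorphism for $X_0$ and for every $W_d$, and the five lemma and
induction on $d$ finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amrt}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai.
\emph{Smooth compactifications of locally symmetric varieties}.
Second edition, Cambridge University Press, 2010.

\bibitem{borel1}
A.~Borel. Stable real cohomology of arithmetic groups.
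\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 7 (1974), 235--272.

\bibitem{borel2}
A.~Borel. Stable real cohomology of arithmetic groups II.
In \emph{Manifolds and Lie groups}, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem{bowa}
A.~Borel and N.~Wallach.
\emph{Continuous cohomology, discrete subgroups, and representations of
reductive groups}. Second edition, Amer. Math. Soc., 2000.

\bibitem{caos}
W.~Casselman and M.~S.~Osborne.
The $\mathfrak n$-cohomology of representations with an infinitesimal character.
\emph{Compositio Math.} 31 (1975), 219--227.

\bibitem{chle}
R.~Charney and R.~Lee. Cohomology of the Satake compactification.
\emph{Topology} 22 (1983), 389--423.

\bibitem{chlo}
J.~Chen and E.~Looijenga.
The stable cohomology of the Satake compactification of $\mathcal A_g$.
\emph{Geom. Topol.} 21 (2017), 2231--2241. arXiv:1508.05600.

\bibitem{ght}
S.~Grushevsky, K.~Hulek, and O.~Tommasi.
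Stable cohomology of the perfect cone toroidal compactification of
$\mathcal A_g$.
\emph{J. Reine Angew. Math.} 741 (2018), 211--254. arXiv:1307.4646.

\bibitem{ght2}
S.~Grushevsky, K.~Hulek, and O.~Tommasi, with an appendix by
M.~Dutour Sikiri\'c.
Stable Betti numbers of (partial) toroidal compactifications of the moduli space
of abelian varieties. arXiv:1702.06218.

\bibitem{hain}
R.~Hain. Infinitesimal presentations of the Torelli groups.
\emph{J. Amer. Math. Soc.} 10 (1997), 597--651.

\bibitem{harder}
G.~Harder. On the cohomology of discrete arithmetically defined groups.
In \emph{Discrete subgroups of Lie groups and applications to moduli
(Bombay, 1973)}, Oxford University Press, 1975, 129--160.

\bibitem{kostant}
B.~Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem.
\emph{Ann. of Math. (2)} 74 (1961), 329--387.

\bibitem{mppr}
J.~Miller, P.~Patzt, D.~Petersen, and O.~Randal-Williams.
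Uniform twisted homological stability. arXiv:2402.00354.

\bibitem{namikawa}
Y.~Namikawa. \emph{Toroidal compactification of Siegel spaces}.
Lecture Notes in Math. 812, Springer, 1980.

\bibitem{nomizu}
K.~Nomizu.
On the cohomology of compact homogeneous spaces of nilpotent Lie groups.
\emph{Ann. of Math. (2)} 59 (1954), 531--538.

\bibitem{tshishiku}
B.~Tshishiku. Borel's stable range for the cohomology of arithmetic groups.
\emph{J. Lie Theory} 29 (2019), 1093--1102. arXiv:1904.04902.

\end{thebibliography}

\end{document}
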